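\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,bm,a4wide,cite}

\begin{document}

\title{\textbf{Neutrino spin oscillations determine the electromagnetic field around a rotating black hole}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider ultrarelativistic Dirac neutrinos with a magnetic moment $\mu$ which are scattered by a Kerr black hole in a stationary electromagnetic field $F$. Simulations for particular field models have shown that spin oscillations reduce the outgoing flux. We prove, to all orders in $\mu$, that the survival probability on individual trajectories determines $\mu F$. First, the field outside any bounded system of charges and currents is fixed up to a constant duality rotation, which is an exact symmetry of the problem. For a thin disk only the overall sign remains free, and one incoming beam suffices if the field is axisymmetric. Second, we derive closed formulas which recover the equatorial electric and magnetic fields for any subextremal spin of the black hole. Third, for a nonrotating black hole, we show that a smooth poloidal field is determined at all latitudes, including the interior of a thick disk. The last two results use a nondegeneracy condition which can be read off from the data. As an application, we find a sufficient field strength for complete neutrino conversion.
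\end{abstract}

Since neutrinos are massive, they can have a magnetic moment. A transverse magnetic field then turns an active left Dirac neutrino into a sterile right one~\cite{VVO86}. Near a supermassive black hole (BH), the field of the accretion disk extends far enough for this conversion to be of order one. The deficit of scattered neutrinos thus carries information on the field. The purpose of this paper is to establish how much of the field it fixes.

Dvornikov~\cite{Dvo23,Dvo22} computed the flux of neutrinos scattered by a Kerr BH with a thin magnetized disk. He found no spin-flip due to gravity, a reduction of about $5\%$ for $\mu=10^{-14}\mu_{\mathrm{B}}$, and nearly complete suppression in some directions for $\mu=10^{-13}\mu_{\mathrm{B}}$. For the same field model, the equatorial problem had been reduced to a quadrature in Ref.~\cite{Dvo21}. Thick disks were simulated in Refs.~\cite{Dvo23b,DekDvo}. On comparing the flux maps of different models, Refs.~\cite{Dvo23b,Dvo25} proposed a neutrino tomography of the magnetic field. We are not aware of a uniqueness theorem or a reconstruction formula for it. Uniqueness is known in polarimetric neutron tomography and for the underlying non-Abelian X-ray transform~\cite{Des20,PatSal20}, where the whole spin rotation matrix is measured. Those theorems do not apply here, because a neutrino detector gives only the modulus of one matrix element. We solve this phaseless problem in the three settings listed in the abstract. Flavor oscillations, also treated in Ref.~\cite{Dvo23}, are not considered.

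We work in Boyer-Lindquist coordinates with $G=1$,
\begin{equation}\label{eq:Kerr}
  \mathrm{d}s^{2}=\frac{\Delta}{\Sigma}(\mathrm{d}t-a\sin^{2}\theta\,\mathrm{d}\phi)^{2}
  -\frac{\sin^{2}\theta}{\Sigma}\left[(r^{2}+a^{2})\mathrm{d}\phi-a\,\mathrm{d}t\right]^{2}
  -\frac{\Sigma}{\Delta}\mathrm{d}r^{2}-\Sigma\,\mathrm{d}\theta^{2},
\end{equation}
where $\Delta=r^{2}-2Mr+a^{2}$, $\Sigma=r^{2}+a^{2}\cos^{2}\theta$, and $0\le a<M$. The electromagnetic field is a test field outside the horizon, and we write $F(u,v)=F_{\nu\sigma}u^{\nu}v^{\sigma}$. As in Ref.~\cite{Dvo23}, the electroweak interaction with plasma is omitted. A neutrino of mass $m$ and energy $E$ follows a geodesic with four velocity $U$, and its spin obeys~\cite{Dvo13}
\begin{equation}\label{eq:BMT}
  \frac{\mathrm{D}S^{\nu}}{\mathrm{d}\tau}=2\mu\left(F^{\nu\sigma}S_{\sigma}-U^{\nu}U_{\rho}F^{\rho\sigma}S_{\sigma}\right).
\end{equation}

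Let $(U,n,e_{1},e_{2})$ be a parallel transported orthonormal frame, with $n$ along the initial direction of motion. In this frame the spin precesses about the rest frame magnetic field, whose components are, up to signs, $F(e_{1},e_{2})$, $F(n,e_{2})$, and $F(n,e_{1})$. We put $\lambda=E\tau/m$ and let $m/E\to0$. The trajectory becomes a null geodesic, or ray, with tangent $k=\mathrm{d}x/\mathrm{d}\lambda$ and $k_{t}=1$. The parallel vector $U-n$ is of order $m/E$, so both $mU/E$ and $mn/E$ tend to $k$. Hence $n$ remains the helicity axis and the longitudinal field drops out. With a suitable choice of phase and orientation, the helicity amplitudes satisfy
\begin{equation}\label{eq:sys}
  \frac{\mathrm{d}\psi_{\mathrm{R}}}{\mathrm{d}\lambda}=q\psi_{\mathrm{L}},
  \quad
  \frac{\mathrm{d}\psi_{\mathrm{L}}}{\mathrm{d}\lambda}=-\bar{q}\psi_{\mathrm{R}},
  \quad
  q=\mu F(k,e_{1}+\mathrm{i}e_{2}),
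\end{equation}
with $(\psi_{\mathrm{L}},\psi_{\mathrm{R}})=(1,0)$ at $\lambda=-\infty$. All our statements refer to this ultrarelativistic system. Only $\mu F$ enters it, so we set $\mu=1$ except in numerical estimates.

We denote $\mathcal{A}=\psi_{\mathrm{R}}(+\infty)$ and $P=|\mathcal{A}|^{2}=1-P_{\mathrm{LL}}$. The survival probability $P_{\mathrm{LL}}$ is the ratio $F_{\nu}/F_{0}$ of the neutrino and scalar particle fluxes for one ray. We take it to be known ray by ray, so different images of a source have to be resolved, e.g., by their arrival times. For $F=0$ one recovers the helicity conservation of Ref.~\cite{Dvo22}.

Three properties of Eq.~\eqref{eq:sys} will be used. The duality rotation
\begin{equation}\label{eq:dual}
  F\to F\cos\alpha+{*F}\sin\alpha,\quad\alpha=\text{const},
\end{equation}
multiplies $q$ by a constant phase and leaves $P$ unchanged. Next, if $q$ is real along a ray, then
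\begin{equation}\label{eq:abel}
  P=\sin^{2}\Theta,\quad\Theta=\int q\,\mathrm{d}\lambda.
\end{equation}
Finally, for two fields with $I_{j}=\int|q_{j}|\mathrm{d}\lambda<\infty$,
\begin{equation}\label{eq:pert}
  \left|\mathcal{A}_{2}-\mathcal{A}_{1}-\int(q_{2}-q_{1})\mathrm{d}\lambda\right|
  \le(I_{1}+I_{2})\int|q_{2}-q_{1}|\mathrm{d}\lambda.
\end{equation}
Indeed, the expression on the left equals $\int[(q_{2}-q_{1})(\psi_{\mathrm{L}2}-1)+q_{1}(\psi_{\mathrm{L}2}-\psi_{\mathrm{L}1})]\mathrm{d}\lambda$. The evolution is unitary, so $|\psi_{\mathrm{L}2}-1|\le I_{2}$ and $|\psi_{\mathrm{L}2}-\psi_{\mathrm{L}1}|\le\int|q_{2}-q_{1}|\mathrm{d}\lambda$.

\bigskip

First, we treat fields of bounded sources. Let all charges and currents lie in a closed bounded axisymmetric set, and let $\mathcal{O}$ be the connected part of its complement which reaches infinity. We use the Cartesian coordinates $\mathbf{x}=r(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. We call $F$ \emph{admissible} if it is stationary, is a smooth source-free Maxwell field in $\mathcal{O}$, and has Cartesian components $O(r^{-2})$. The field itself need not be axisymmetric, and it can have poloidal, toroidal, and electric parts.

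We begin by showing that an admissible field which does not vanish identically in $\mathcal{O}$ has a leading multipole,
\begin{equation}\label{eq:mult}
  \mathbf{E}+\mathrm{i}\mathbf{B}=\nabla\,Y(\nabla)\frac{1}{r}+O(r^{-l-5/2}),
\end{equation}
where $Y\neq0$ is a complex harmonic polynomial, homogeneous of degree $l\ge0$. The expansion at infinity is the standard one for elliptic equations~\cite{Mey63}. At large $r$, the wave equation for the stationary field reads
\[
  \nabla^{2}F_{\nu\sigma}=O(r^{-1})\partial^{2}F+O(r^{-2})\partial F+O(r^{-3})F,
\]
with the flat Laplacian on the left. Suppose that $F=O(r^{-N+1/2})$, as is true for $N=2$. Interior elliptic estimates on spherical shells give $\partial^{j}F=O(r^{-N+1/2-j})$, whence $\nabla^{2}F_{\nu\sigma}=O(r^{-N-5/2})$. We cut $F_{\nu\sigma}$ off at a finite radius and write it as the Newtonian potential of its Laplacian. The moments of this Laplacian converge up to order $N-1$. Expanding $|\mathbf{x}-\mathbf{x}'|^{-1}$, we get homogeneous harmonic terms of degrees $-1,\dots,-N$ and a remainder $O(r^{-N-1/2})$. By the assumed decay, only the last term can be nonzero.

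This term is the limit of $s^{N}F(s\mathbf{x})$ as $s\to\infty$, so it solves the flat static Maxwell equations. It is therefore the gradient of a homogeneous harmonic function. If it is nonzero, we have Eq.~\eqref{eq:mult} with $l=N-2$. If it is zero, we repeat the argument with $N+1$.

Suppose that the process never stops, so that $F$ decays faster than any power. We use the Newman-Penrose scalars $\Phi_{0,1,2}$ in the Kinnersley tetrad. The functions $\Phi_{0}$ and $(r-\mathrm{i}a\cos\theta)^{2}\Phi_{2}$ obey the Teukolsky equation~\cite{Teu73} with spin weight $s=1$ and $s=-1$. At zero frequency, the coefficient $f(r)$ of the spin-weighted spherical harmonic ${}_{s}Y_{Lj}$ satisfies
\[
  \Delta^{-s}(\Delta^{s+1}f')'+\left[\frac{a^{2}j^{2}+2\mathrm{i}saj(r-M)}{\Delta}-(L-s)(L+s+1)\right]f=0.
\]
Infinity is a regular singular point, so no nonzero solution decays faster than all powers. Thus $\Phi_{0}=\Phi_{2}=0$ at large $r$. The Maxwell equations then make $(r-\mathrm{i}a\cos\theta)^{2}\Phi_{1}$ constant along the outgoing principal null rays, and hence zero.

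To pass from large $r$ to all of $\mathcal{O}$, we expand $F$ in $e^{\mathrm{i}j\phi}$. Off the axis, each mode obeys a system in $(r,\theta)$ with analytic coefficients and principal part $\Delta\partial_{r}^{2}+\partial_{\theta}^{2}$. This operator is elliptic even in the ergoregion. Each mode is therefore analytic and vanishes throughout $\mathcal{O}$. This proves Eq.~\eqref{eq:mult}.

Next, we evaluate $q$ on distant rays. A ray is labeled by its incoming direction $\mathbf{n}$ and the impact vector $\mathbf{b}\perp\mathbf{n}$, where $\mathbf{b}\times\mathbf{n}$ is the initial value of $\mathbf{x}\times\mathrm{d}\mathbf{x}/\mathrm{d}\lambda$. The Christoffel symbols are $O(M/r^{2})$. The metric differs from a spherically symmetric one by $O(M^{2}/r^{2})$, so $\mathbf{x}\times\mathrm{d}\mathbf{x}/\mathrm{d}\lambda$ changes at a rate of that order. Integration from the closest approach, $\lambda=0$, gives the usual weak deflection estimates for $b\gg M$:
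\[
  \mathbf{x}=\mathbf{b}+\lambda\mathbf{n}+O(M+M|\lambda|/b),\quad r\ge\text{const}\cdot(b+|\lambda|).
\]
The components of $k$ and $e_{1,2}$ keep their initial values up to $O(M/b)$.

We choose $\mathbf{e}_{1}\times\mathbf{e}_{2}=\mathbf{n}$ and put $\bm{\epsilon}=\mathbf{e}_{1}+\mathrm{i}\mathbf{e}_{2}$ and $z=\bm{\epsilon}\cdot\mathbf{b}=be^{\mathrm{i}\varphi}$. In flat space, $q=(\mathbf{E}+\mathbf{n}\times\mathbf{B})\cdot\bm{\epsilon}=(\mathbf{E}+\mathrm{i}\mathbf{B})\cdot\bm{\epsilon}$. Along a straight line, $\int\bm{\epsilon}\cdot\nabla r^{-1}\mathrm{d}\lambda=-2/\bar{z}$, and $\nabla$ acts on functions of $\bar{z}$ as $\bar{\bm{\epsilon}}\,\partial_{\bar{z}}$. Rescaling $\lambda$ by $b$ and using dominated convergence, we obtain from Eq.~\eqref{eq:mult}
\begin{equation}\label{eq:far}
  \int q\,\mathrm{d}\lambda=\frac{C_{l}\,Y(\bar{\bm{\epsilon}})\,e^{\mathrm{i}(l+1)\varphi}+o(1)}{b^{l+1}},
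  \quad
  \int|q|\,\mathrm{d}\lambda=O(b^{-l-1}),
\end{equation}
where $C_{l}=2(-1)^{l+1}l!$. By Eq.~\eqref{eq:pert} with $q_{1}=0$, the amplitude $\mathcal{A}$ has the same leading term.

The null vector $\bar{\bm{\epsilon}}$ is a multiple of $(1-w^{2},\mathrm{i}(1+w^{2}),2w)$, where $w$ is a stereographic coordinate of $\mathbf{n}$. So $Y(\bar{\bm{\epsilon}})$ is a polynomial $p(w)$ times a nonzero factor, which is common to all $Y$ of the same degree. The map $Y\mapsto p$ is injective. Indeed, a polynomial which vanishes on all null vectors is divisible by $\mathbf{x}^{2}$, and a nonzero harmonic polynomial is not. For an axisymmetric field, $Y$ is a multiple of $r^{l}P_{l}(\cos\theta)$, with $P_{l}$ the Legendre polynomial. Then $Y(\bar{\bm{\epsilon}})\propto\bar{\epsilon}_{3}^{\,l}$ is nonzero whenever $\mathbf{n}$ is not along the axis.

Now let two admissible fields $F_{1,2}$ give the same $P$ for all large $b$ and an open set of $\mathbf{n}$. By Eq.~\eqref{eq:far}, either both vanish in $\mathcal{O}$, or they have the same $l$ and $|p_{1}|=|p_{2}|$ on an open set. A holomorphic function of constant modulus is constant, so $Y_{2}$ equals $Y_{1}$ times a phase. After a duality rotation of $F_{1}$, we can take $Y_{1}=Y_{2}=Y$.

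Suppose that $F_{2}-F_{1}$ is not zero in $\mathcal{O}$. It is admissible, so it has a leading multipole $Z$ of degree $l'>l$. By Eq.~\eqref{eq:pert}, $\mathcal{A}_{2}-\mathcal{A}_{1}$ has the leading term in Eq.~\eqref{eq:far} with $(Z,l')$ in place of $(Y,l)$. The common multipole $Y$ now acts as the reference wave does in holography. The difference of the probabilities is $\mathrm{Re}[(\bar{\mathcal{A}}_{1}+\bar{\mathcal{A}}_{2})(\mathcal{A}_{2}-\mathcal{A}_{1})]$, so
\begin{equation}\label{eq:holo}
  \lim_{b\to\infty}b^{l+l'+2}\left(|\mathcal{A}_{2}|^{2}-|\mathcal{A}_{1}|^{2}\right)
  =2C_{l}C_{l'}\,\mathrm{Re}\left[\overline{Y(\bar{\bm{\epsilon}})}\,Z(\bar{\bm{\epsilon}})\,e^{\mathrm{i}(l'-l)\varphi}\right].
\end{equation}
The left side is zero for every $\varphi$. Since $l'\neq l$, the product $Y(\bar{\bm{\epsilon}})Z(\bar{\bm{\epsilon}})$ vanishes on an open set of directions, which is impossible for nonzero polynomials. For axisymmetric fields, each multipole is a single complex number, and all these steps need just one $\mathbf{n}$ off the axis.

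If the sources lie in a thin equatorial annulus, then $\mathcal{O}$ is the whole exterior apart from this annulus. Let both fields be locally integrable and obey $\mathrm{d}F=0$ across it, i.e., let the disk carry no magnetic charges. Equation~\eqref{eq:dual} then gives $\sin\alpha\,\mathrm{d}{*F_{1}}=0$ as a distribution. So $\sin\alpha=0$ if the disk carries any charge or current. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{Let two admissible fields give the same survival probability for an open set of incoming directions and all $\mathbf{b}$ with $b>b_{0}$, where $b_{0}$ is arbitrary. Then in $\mathcal{O}$ they differ by a constant duality rotation. If both are axisymmetric, one direction not parallel to the axis is enough. In particular, $F_{\nu}=F_{0}$ on these rays only if the field vanishes in $\mathcal{O}$. The field of a thin disk with a nonzero charge or current, and with it the surface charges and currents, is determined up to the overall sign.}
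\medskip

The duality freedom cannot be removed in general, since it is a symmetry of $P$. The rays used in the proof miss the disk, so Result~1 also holds if the electroweak interaction with plasma inside the disk is included.

\bigskip

Now we derive an explicit reconstruction. It does not rely on analytic continuation and allows currents anywhere. Let $F$ be stationary, axisymmetric, and invariant under $\theta\to\pi-\theta$, as in Ref.~\cite{Dvo23}. On the equatorial plane we take $F=\mathrm{d}r\wedge(F_{rt}\mathrm{d}t+F_{r\phi}\mathrm{d}\phi)$ with smooth coefficients, and define
\begin{equation}\label{eq:BE}
  \mathcal{B}=\frac{F_{r\phi}+aF_{rt}}{r},
  \quad
  \mathcal{E}=\frac{(r^{2}+a^{2})F_{rt}+aF_{r\phi}}{r^{2}}.
\end{equation}
Up to signs, $\sqrt{\Delta}\,\mathcal{B}/r$ and $\mathcal{E}$ are the magnetic and electric fields in the orthonormal frame displayed in Eq.~\eqref{eq:Kerr}. We assume that $\mathcal{B},\mathcal{E}=O(r^{-\kappa})$ with $\kappa>1$.

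For an equatorial ray, $b=-k_{\phi}$ now denotes the signed impact parameter. The unit normal $e_{2}$ to the plane is parallel transported, and $F(k,e_{2})=0$ by the reflection symmetry. The $(t,r,\phi)$ metric has determinant $r^{2}$. In this three dimensional space, the dual of $k\wedge e_{1}$ is orthogonal to $k$ and $e_{1}$, and equals $\pm k$. Choosing the sign of $e_{1}$, we get the real coupling
\begin{equation}\label{eq:qeq}
  q=\frac{F_{r\phi}+bF_{rt}}{r}.
\end{equation}
We introduce
\[
  x=\frac{1}{b-a},\quad y_{r}=r^{2}x-a,\quad R_{r}(x)=y_{r}^{2}-\Delta(r).
\]
The radial equation, $r^{4}(\mathrm{d}r/\mathrm{d}\lambda)^{2}=(r^{2}+a^{2}-ab)^{2}-\Delta(b-a)^{2}$, becomes $r^{4}x^{2}(\mathrm{d}r/\mathrm{d}\lambda)^{2}=R_{r}(x)$. Equations~\eqref{eq:abel} and~\eqref{eq:qeq} give $P=\sin^{2}\Theta$ with
\begin{equation}\label{eq:Theta}
  \Theta(x)=2\,\mathrm{sgn}\,x\int_{r_{0}(x)}^{\infty}\frac{y_{r}\mathcal{B}+r\mathcal{E}}{\sqrt{R_{r}(x)}}\,\mathrm{d}r,
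\end{equation}
where $r_{0}$ is the turning point. The function $\Theta$ is smooth for $x\neq0$ and is $O(|x|^{\kappa-1})$ as $x\to0$.

The roots of $R_{r}$ are $x_{\pm}(r)=(a\pm\sqrt{\Delta})/r^{2}$. Their critical points are the radii $r_{\pm}$ of the prograde and retrograde photon orbits, which solve $r^{2}-3Mr\pm2a\sqrt{Mr}=0$ and obey $r_{+}\le3M\le r_{-}<4M$~\cite{BPT72}. For $r>r_{+}$, $x_{+}$ decreases to zero. For $r>r_{-}$, $x_{-}$ increases to zero. Scattered rays thus fill the interval $x_{-}(r_{-})<x<x_{+}(r_{+})$, and a ray reaches the radius $r$ when $x\ge x_{+}(r)$ or $x\le x_{-}(r)$.

Let us fix $s>r_{-}$ and average $\Theta$ over the rays which stay outside $s$. We put $y_{s}=\sqrt{\Delta(s)}\cos\chi$, so that $|\mathrm{d}\chi|=s^{2}|\mathrm{d}x|/\sqrt{-R_{s}}$. For a weight $g(x)$ equal to $1$ or $y_{s}$, an exchange of the integrations gives
\begin{equation}\label{eq:swap}
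  \int_{0}^{\pi}g\,\Theta\,\mathrm{d}\chi=2s^{2}\int_{s}^{\infty}\left(\mathcal{B}\,T[gy_{r}]+r\mathcal{E}\,T[g]\right)\mathrm{d}r,
\end{equation}
where
\[
  T[f]=\left(\int_{x_{+}(r)}^{x_{+}(s)}-\int_{x_{-}(s)}^{x_{-}(r)}\right)\frac{f(x)\,\mathrm{d}x}{\sqrt{-R_{s}R_{r}}}.
\]
The prograde and retrograde integrals are separately elliptic, but their difference is elementary. Consider the branch of $\sqrt{R_{s}R_{r}}$ which is cut along these two intervals and equals $y_{s}y_{r}[1+O(x^{-2})]$ at large complex $x$. Its argument is $\pi/2$ just above the right cut and $3\pi/2$ just above the left one. For a polynomial $f$, we shrink a large circle onto the cuts and get $\oint f\,\mathrm{d}x/\sqrt{R_{s}R_{r}}=2\mathrm{i}T[f]$. So $T[f]$ is $\pi$ times the coefficient of $1/x$ in the expansion of $f/\sqrt{R_{s}R_{r}}$ at infinity:
\begin{equation}\label{eq:res}
  T[1]=0,\quad T[y_{r}]=\frac{\pi}{s^{2}},\quad T[y_{s}]=\frac{\pi}{r^{2}},\quad T[y_{r}y_{s}]=0.
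\end{equation}
This also justifies the exchange in Eq.~\eqref{eq:swap}. On both intervals, $y_{r}$ has the sign of $x$ and $|y_{r}|\ge\sqrt{\Delta(r)}$. Hence the integral of the absolute value is at most a constant times $\int_{s}^{\infty}(|\mathcal{B}|+r|\mathcal{E}|/\sqrt{\Delta})\mathrm{d}r$, which is finite.

Inserting Eq.~\eqref{eq:res} into Eq.~\eqref{eq:swap} and renaming $s$ as $r$, we find for all $r>r_{-}$
\begin{align}
  \int_{r}^{\infty}\mathcal{B}(r')\,\mathrm{d}r' & =\frac{1}{2\pi}\int_{0}^{\pi}\Theta\left(\frac{a+\sqrt{\Delta}\cos\chi}{r^{2}}\right)\mathrm{d}\chi,\label{eq:invB}\\
  \int_{r}^{\infty}\mathcal{E}(r')\,\frac{\mathrm{d}r'}{r'} & =\frac{\sqrt{\Delta}}{2\pi r^{2}}\int_{0}^{\pi}\Theta\left(\frac{a+\sqrt{\Delta}\cos\chi}{r^{2}}\right)\cos\chi\,\mathrm{d}\chi.\label{eq:invE}
\end{align}
One differentiation yields $\mathcal{B}$ and $\mathcal{E}$. For $a=M=0$, these are Abel's inversion formulas. They are stable: a uniform error $\delta$ in $\Theta$ changes the right sides by at most $\delta/2$ and $\sqrt{\Delta}\,\delta/(\pi r^{2})$.

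It remains to extract $\Theta$ from $P$. We call the data \emph{nondegenerate} if $P(1-P)=\tfrac{1}{4}\sin^{2}2\Theta$ has no zero of infinite order. This holds, e.g., if $\Theta$ is analytic and not constant. Let $\Theta_{1,2}$ be smooth on a connected family of rays, tend to zero for distant rays, and give the same nondegenerate $P$. Put $u=\sin(\Theta_{1}-\Theta_{2})$ and $v=\sin(\Theta_{1}+\Theta_{2})$, so that $uv=0$. At each point, the Taylor series of $u$ or of $v$ vanishes, because a product of nonzero power series is nonzero. They cannot both vanish, since that of $\sin2\Theta_{1}=u\cos(\Theta_{1}+\Theta_{2})+v\cos(\Theta_{1}-\Theta_{2})$ does not. The two alternatives define disjoint closed sets which cover a connected space. Thus $u\equiv0$ or $v\equiv0$, and the limit for distant rays gives $\Theta_{2}=\pm\Theta_{1}$.

We apply this to $x>0$ and $x<0$ separately. The two signs are tied together if the field is magnetically dominated at large $r$, i.e., $\sqrt{\Delta}|\mathcal{B}|>r|\mathcal{E}|$. In that case Eq.~\eqref{eq:Theta} shows that $\Theta$ has the sign of $\mathcal{B}$ for small $x$ of either sign.

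The zone $r_{+}<r\le r_{-}$ contains the turning points of prograde rays only. There we assume that the field is frozen into plasma on timelike circular orbits with a known smooth angular velocity $\Omega(r)$. This means $F_{rt}=-\Omega F_{r\phi}$. We use the classical fact that, for continuous $f$ and smooth $K$ with $K(s,s)\neq0$,
\begin{equation}\label{eq:volt}
  \int_{s}^{r_{1}}\frac{K(r,s)f(r)}{\sqrt{r-s}}\,\mathrm{d}r=0\ \text{ for all }s\in(s_{0},r_{1})
  \quad\Longrightarrow\quad f=0\ \text{ on }(s_{0},r_{1}).
\end{equation}
To see it, multiply by $(s-t)^{-1/2}$ and integrate over $t<s<r_{1}$. This gives $\int_{t}^{r_{1}}\tilde{K}(r,t)f(r)\mathrm{d}r=0$ with smooth $\tilde{K}$ and $\tilde{K}(t,t)=\pi K(t,t)$. Differentiation in $t$ and Gronwall's inequality give $f=0$.

The difference of two fields with the same $\Theta$ vanishes for $r>r_{-}$. For the ray with the turning point $s\in(r_{+},r_{-})$, $R_{r}(x_{+}(s))$ is $r-s$ times a smooth positive function. So the difference $f$ of the components $F_{r\phi}$ satisfies the hypothesis of Eq.~\eqref{eq:volt}, with $K$ a positive multiple of $1-b\Omega(r)$. The latter factor is positive, being proportional to the neutrino energy in the plasma frame. Hence $f=0$, and we obtain the following.

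\medskip\noindent
\textbf{Result 2.} \emph{For the axisymmetric and reflection symmetric fields specified above, Eqs.~\eqref{eq:invB} and~\eqref{eq:invE} recover the equatorial field at $r>r_{-}$ from $\Theta$. If the data are nondegenerate and the field is magnetically dominated at large $r$, then $P_{\mathrm{LL}}$ on equatorial rays fixes $\Theta$, and hence this field, up to the overall sign. If, in addition, the field is frozen into plasma with known $\Omega(r)$ for $r_{+}<r\le r_{-}$, it is determined down to the prograde photon orbit.}
\medskip

Let us apply these formulas to the model of Refs.~\cite{Dvo23,Dvo22,Dvo21}. It is the Wald field~\cite{Wal74} with the strength replaced by $B(r)=B_{0}(r_{g}/r)^{5/4}$, where $r_{g}=2M$. On the equator, $F_{r\phi}=B(r+Ma^{2}/r^{2})$ and $F_{rt}=-BMa/r^{2}$, up to a common sign. Then $2\Theta$ in Eq.~\eqref{eq:Theta} reproduces Eq.~(4.1) of Ref.~\cite{Dvo21}. Moreover, $\mathcal{B}=B(r)$ exactly. Restoring $\mu$ in Eq.~\eqref{eq:invB}, we get the sum rule
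\begin{equation}\label{eq:sum}
  \frac{1}{\pi}\int_{0}^{\pi}\Theta\,\mathrm{d}\chi=8V_{\mathrm{B}}\left(\frac{r_{g}}{r}\right)^{1/4},\quad V_{\mathrm{B}}=\mu B_{0}r_{g},
\end{equation}
whose right side does not depend on the BH spin. At $r=4M$ it is $6.7V_{\mathrm{B}}$.

For $M=10^{8}M_{\odot}$, $B_{0}=320\,\text{G}$, and $\mu=10^{-14}\mu_{\mathrm{B}}$, one has $V_{\mathrm{B}}=0.027$~\cite{Dvo22}. The mean angle is $0.18$, and $\sin^{2}0.18\approx3\%$ is compatible with the maximal reduction of about $5\%$ in the simulations. For $V_{\mathrm{B}}\ge0.24$, the mean angle exceeds $\pi/2$. Since $\Theta$ is continuous and vanishes at $x=0$, it then equals $\pi/2$ on some ray. Thus $P_{\mathrm{LL}}$ is exactly zero on a ray which stays outside $4M$, for every spin. This covers $\mu=10^{-13}\mu_{\mathrm{B}}$, where the simulations showed nearly complete suppression.

\bigskip

Finally, we go off the equatorial plane inside a thick disk, for $a=0$. Let $F=\mathrm{d}\Psi(r,\theta)\wedge\mathrm{d}\phi$ be a smooth poloidal magnetic field which is $O(r^{-2})$. Its currents are arbitrary within a bounded region, and no reflection symmetry is assumed. We use the rays in a plane containing the axis, with polar coordinates $(r,\vartheta)$ and signed distance $X=r\sin\vartheta$ from the axis. The unit normal $e_{1}$ to this plane is parallel transported, and $F(k,e_{2})=0$. So $q$ is real, and $\Theta=\int\omega$ with the smooth one-form $\omega=F(\cdot,e_{1})=\mathrm{d}\Psi/X$.

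For a fixed sense of motion, these rays form a connected family labeled by the turning point $(s,\vartheta_{0})$, $s>3M$. Two fields with the same nondegenerate $P$ have $\Theta_{2}=\pm\Theta_{1}$, as shown above. The field $F_{2}\mp F_{1}$ therefore has $\int\omega=0$ on all these rays, and we now let $\Psi$ and $\omega$ refer to it. By Eq.~\eqref{eq:far} it has no leading multipole, so it vanishes beyond some radius $r_{1}$.

The remaining linear problem is treated by Cormack's angular decomposition~\cite{Cor63}, which was applied to spherically symmetric manifolds, e.g., in Ref.~\cite{HooIlm17}. With $W=-\int_{r}^{\infty}\omega_{r}\mathrm{d}r'$, we have $\omega=\mathrm{d}W+h\,\mathrm{d}\vartheta$, where $W$ and $h$ vanish for $r>r_{1}$. Thus $\int h\,\mathrm{d}\vartheta=0$ on every ray. The two halves of a ray are $\vartheta=\vartheta_{0}\pm\Lambda(r,s)$, with $\Lambda=\int_{s}^{r}\mathrm{d}r'/\sqrt{R_{r'}(x_{+}(s))}$. Expanding $h=\sum_{j}h_{j}(r)e^{\mathrm{i}j\vartheta}$, we get
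\begin{equation}
  \int_{s}^{r_{1}}\frac{h_{j}(r)\cos(j\Lambda)}{\sqrt{R_{r}(x_{+}(s))}}\,\mathrm{d}r=0,\quad3M<s<r_{1}.
\end{equation}
The function $\Lambda$ is $\sqrt{r-s}$ times a smooth function. Hence $\cos(j\Lambda)$ is smooth and equals one at $r=s$, and Eq.~\eqref{eq:volt} gives $h_{j}=0$.

It follows that $\mathrm{d}\omega=0$, i.e., $\mathrm{d}\Psi\wedge\mathrm{d}X=0$, for $r>3M$. So $\Psi$ is constant along the lines $X=\text{const}$. From any point with $r>3M$, such a line leads away from the equator, with growing $r$, into the region $r>r_{1}$ where $\Psi$ is constant. Therefore $F_{2}=\pm F_{1}$.

\medskip\noindent
\textbf{Result 3.} \emph{For a Schwarzschild BH, nondegenerate data $P_{\mathrm{LL}}$ on meridional rays determine any smooth decaying axisymmetric poloidal magnetic field of bounded currents, up to the overall sign, in the whole region $r>3M$.}

\bigskip

To summarize, we have shown that the reduction of the neutrino flux, previously computed for particular models, encodes the electromagnetic field itself. In the thin disk setting of Ref.~\cite{Dvo23}, with the currents confined to a disk of finite size, one beam parallel to the equatorial plane fixes the entire axisymmetric field $\mu F$ up to its sign. With an open set of beam directions, no symmetry is needed. On the equator, the reconstruction is given in closed form by Eqs.~\eqref{eq:invB} and~\eqref{eq:invE}. None of these statements requires the spin rotation to be small.

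Several limitations should be kept in mind. Result~1 uses analytic continuation and provides no stability estimate. Results~2 and~3 involve rays crossing the disk, so they require the electroweak potential of the plasma to be negligible compared with $\mu B$. We have not proved uniqueness off the equator inside a thick disk when $a\neq0$ or when a toroidal field is present. Lastly, the results describe the information contained in $P_{\mathrm{LL}}$ for resolved rays. They do not imply that existing neutrino telescopes can collect such data.

\end{document}
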